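\documentclass[11pt,a4paper]{article}
\usepackage[DIV=11]{typearea}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Th}[1]{\Theta^{(#1)}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}

\title{The irreducibility of big theta lifts of unitary representations}
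\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the theta correspondence between symplectic and even orthogonal groups over a $p$-adic field. Hanzer proved the conjecture of Mui\'c that the non-zero big theta lifts of a discrete series representation are irreducible. We treat an arbitrary irreducible unitary representation $\pi$. We prove that every non-zero big theta lift of $\pi$ on the going-up tower is irreducible. On the going-down tower the same holds from one step below the first occurrence on the going-up tower onwards. The trivial representation shows that this bound cannot be lowered.
\end{abstract}

\section{Introduction}

We begin with the setting. Fix a finite extension $F$ of $\mathbb{Q}_p$ and a sign $\epsilon$. Let $W_n$ be a $(-\epsilon)$-hermitian and $V_m$ an $\epsilon$-hermitian space over $F$, of even dimensions $n$ and $m$. Their isometry groups $G_n$ and $H_m$ form a dual pair, with one symplectic and one orthogonal member. An additive character of $F$ determines a Weil representation $\omega_{m,n}$ of $G_n\times H_m$. If $\pi$ is an irreducible smooth representation of $G_n$, the largest $\pi$-isotypic quotient of $\omega_{m,n}$ has the form $\pi\otimes\Theta_l(\pi)$, where $l=n-m+\epsilon$. The big theta lift $\Theta_l(\pi)$ has finite length \cite{Kudla}. By Howe duality \cite{Wald,GT}, it is zero or has a unique irreducible quotient $\theta_l(\pi)$.

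The spaces $V_m$ of a given discriminant lie in two Witt towers. When $G_n$ is orthogonal, the two ``towers'' are the lifts of $\pi$ and of $\pi\otimes\det$. Let $l(\pi)$ be the largest $l$ for which $\Theta_l(\pi)\ne0$ on one of the towers, which is called the going-down tower. By the conservation relation \cite{SZ}, we have $l(\pi)\ge-1$, and the first non-zero lift on the other, going-up, tower is $\Theta_{-(l(\pi)+2)}(\pi)$.

\bigskip

The small lift $\theta_l(\pi)$ is known in all cases \cite{AG,BH1}. Much less is known about when $\Theta_l(\pi)$ is irreducible. This holds for supercuspidal $\pi$ by \cite{Kudla}. Mui\'c \cite{Muic} proved it for discrete series whose small lift is tempered, and he conjectured it for all discrete series. Hanzer \cite{H1} proved the conjecture. She also showed that $\Theta_{-l}(\pi)$ is irreducible or zero for tempered $\pi$ and $l\ge1$, and she described the remaining lifts of tempered representations \cite{H1,H2}.

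For non-tempered $\pi$ the closest work is that of Chen and Zou \cite{CZ}. They prove that $\Theta_{-l}(\pi)$ is irreducible or zero if $l\ne3$ and neither of the characters $\chi_V|\cdot|^{\pm(l+1)/2}$ occurs in the cuspidal support of $\pi$. They also prove irreducibility for unitary $\pi$ in the stable range, which is the $p$-adic analogue of a theorem of Loke and Ma \cite{LM}. For dual pairs of type II, big theta lifts of representations of Arthur type have been studied by Wu \cite{Wu}.

\bigskip

In this paper we prove the following.

\begin{thm}\label{main}
Let $\pi$ be an irreducible unitary representation of $G_n$, and let $l\ge l(\pi)$ be odd. Then, on each of the two towers, $\Theta_{-l}(\pi)$ is irreducible or zero. In particular, every non-zero big theta lift of $\pi$ on the going-up tower is irreducible.
\end{thm}

Thus, on the going-up tower, the statement conjectured by Mui\'c holds for the whole unitary dual. The bound on $l$ is sharp: if $\pi$ is the trivial representation of a split orthogonal group, then $\Theta_{-l}(\pi)$ is reducible for every $1\le l<l(\pi)$. Unitarity cannot be omitted either. These examples are given at the end of Section \ref{sec3}.

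For $1\le l<l(\pi)$ both behaviours occur on the going-down tower, and we do not classify them. The base of our induction (Lemma \ref{descent}) does cover all tempered $\pi$ and all $l\ge1$, so the argument also recovers Theorem 3.1 of \cite{H1}.

\bigskip

We now describe the proof. By a theorem of Atobe and M\'inguez \cite{AM}, the good parity part of a unitary representation is of Arthur type. M\oe glin's construction of A-packets then expresses $\pi$ as a Jacquet module of a representation whose Jordan blocks are far apart. We descend the tower by Jacquet functors, as Baki\'c and Hanzer do for small lifts in \cite{BH2}. Irreducibility can be lost only when the level passes a Jordan block, and for the trivial representation it is lost there. The main work is to show that it is not lost if the lifts to both towers are non-zero. A second constituent would have a Jacquet module governed by a single Young diagram, and the conservation relation bounds the first row of that diagram. This Jacquet module is then too small, by a general result on induced representations (Proposition \ref{full}).

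Like \cite{H1}, the paper depends on Arthur's classification \cite{Arthur}.

\section{Preliminaries}

We first fix the notation and recall some standard facts. Everything up to Lemma \ref{rankone}, and also Proposition \ref{full}, applies equally with the roles of $G_n$ and $H_m$ exchanged.

\begin{enumerate}
\item For $a\in\Z$ and a representation $M$ of $G_n$ of finite length, put
\[\Th{a}(M)=(\omega_{m,n}\otimes M^\eta)_{G_n},\qquad m=n+\epsilon+2a+1.\]
This is zero if the tower has no space of dimension $m$. Here $\eta$ is the MVW involution \cite{MVW}, chosen to preserve the standard parabolic subgroups and to be trivial on the general linear factors of their Levi subgroups. The functor $\Th{a}$ is right exact, and $\Th{a}(\pi)=\Theta_{-(2a+1)}(\pi)$ for irreducible $\pi$. We write $\theta^{(a)}(\pi)$ for the small lift. A statement that mentions no tower refers to either one.

If $\Th{a}(\pi)\neq0$, then $\Th{a+1}(\pi)\ne0$. For $a$ large in terms of $n$, the functor $\Th{a}$ kills no non-zero $M$. The conservation relation gives
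\begin{equation}\label{cons}
\Th{a}(\pi)\ne0\text{ on both towers}\iff l(\pi)\le 2a-1\iff\Th{-a-1}(\pi)=0\text{ on both}.
\end{equation}

\item Let $\nu=|\det|$, and let $\chi_V,\chi_W$ be the discriminant characters, which are trivial for symplectic spaces. We suppress these twists. For the groups $G_n$, the symbol $\tau\rtimes M$ denotes the normalized induction of $\chi_V\tau\otimes M$. For the groups $H_m$ we use $\chi_W$ instead. The same convention applies to Jacquet modules and to parameters.

\item Let $R_k$ be the normalized Jacquet functor for the maximal parabolic subgroup whose Levi subgroup has a factor $\GL(k,F)$. For $y\in\Z$, let $\Jac_y M$ be the generalized $\nu^y$-eigenspace of $\GL(1,F)$ in $R_1(M)$. We do not semisimplify, so $\Jac_y$ is an exact functor. For a sequence of integers $\by=(y_1,\dots,y_r)$, put
\[\Jac_{\by}=\Jac_{y_r}\circ\dots\circ\Jac_{y_1},\qquad \nu^{\by}=\nu^{y_1}\times\dots\times\nu^{y_r}.\]
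The $y_i$ are the \emph{letters} of $\by$, and $|\by|$ is the multiset of their absolute values. We call $\by$ a \emph{word} of $M$ if $\Jac_\by M\neq0$. If $\by$ is a word of an irreducible $\sigma$, Frobenius reciprocity gives
\begin{equation}\label{frob}
\sigma\hookrightarrow\nu^\by\rtimes\sigma'\quad\text{for some irreducible quotient $\sigma'$ of }\Jac_\by\sigma.
\end{equation}

\item In the Grothendieck group, $\nu^\by\rtimes M$ depends only on $|\by|$ and $M$, and
\begin{gather}
\Jac_x(\nu^y\rtimes M)=(\delta_{x,y}+\delta_{x,-y})M+\nu^y\rtimes\Jac_xM,\label{tadic}\\
\Jac_{x,y}=\Jac_{y,x}\ \text{ if }|x-y|\ne1,\qquad
\Jac_{x,y,y}+\Jac_{y,y,x}=2\Jac_{y,x,y}\ \text{ if }|x-y|=1.\label{serre}
\end{gather}
The first identity is the geometric lemma. The other two are read off from the representations of $\GL(2,F)$ and $\GL(3,F)$.

We call $M$ \emph{$N$-cuspidal} if $\Jac_yM=0$ for all integers $y$ with $|y|\le N$. Suppose that $M$ is $N$-cuspidal and that the letters of $\bx$ lie in $[-N,N]$. By \eqref{tadic}, $\Jac_\bx(\nu^\by\rtimes M)$ vanishes unless $|\bx|\subset|\by|$. In that case it is a multiple of $\nu^\bz\rtimes M$, where $|\bz|=|\by|\setminus|\bx|$.

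\item Let $\xi$ be irreducible, with L-parameter $\phi_\xi$. Its extended cuspidal support is obtained by replacing each summand $\rho\otimes S_k$ of $\phi_\xi$ by $\rho\nu^{(k-1)/2},\dots,\rho\nu^{-(k-1)/2}$. It depends only on the cuspidal support of $\xi$. Let $m_y$ be the multiplicity of $\nu^y$ in it, and put
\[n_y(\xi)=m_y-m_{y+1}\qquad(y\ge0).\]
For $y\ge1$, passing to a constituent of $\Jac_{\pm y}\xi$ lowers $n_y$ by one, raises $n_{y-1}$ by one, and changes nothing else. Passing to a constituent of $\Jac_0\xi$ changes only $n_0$.

Let $J(s):\nu^s\rtimes\xi\to\nu^{-s}\rtimes\xi$ be the standard intertwining operator. Then $J(-s)J(s)=\mu(s)^{-1}$, where $\mu$ is the Plancherel measure. Up to a constant, $\mu(s)$ is the product of the $\gamma$-factors of $\phi_\xi$ at $s$ and at $-s$ (see \cite[Appendix B]{AG} and \cite{CZllc}). Hence
\begin{equation}\label{mu}
\ord_{s=0}\mu=2n_0(\xi),\qquad \ord_{s=\pm y}\mu=n_y(\xi)-n_{y-1}(\xi)\quad(y\ge1).
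\end{equation}
The behaviour of Plancherel measures under theta lifting \cite[Section 12]{GI} then gives
\begin{equation}\label{ntheta}
n_y(\theta^{(a)}(\pi))=n_y(\pi)+\delta_{y,a}\qquad\text{if }a\ge0\text{ and }\theta^{(a)}(\pi)\neq0.
\end{equation}
\end{enumerate}

The next lemma is a functorial form of the usual consequences of Kudla's filtration; compare \cite{Muic} and \cite[Section 5]{AG}.

\begin{lem}\label{kudla}
Let $M$ have finite length, and let $a,y\in\Z$.
\begin{itemize}
\item[(i)] If $y\ne-a$, then $\Jac_y\Th{a}(M)\cong\Th{a}(\Jac_yM)$.
\item[(ii)] There is an exact sequence
\[\Th{a}(\Jac_{-a}M)\to\Jac_{-a}\Th{a}(M)\to\Th{a-1}(M)\to0.\]
The surjection is $\GL(1,F)$-equivariant, where $\GL(1,F)$ acts on the last term by the character $\nu^{-a}$.
\item[(iii)] If $y\ne-a-1$, then $\Th{a}(\nu^y\rtimes M)\cong\nu^y\rtimes\Th{a}(M)$.
\item[(iv)] Let $\pi\hookrightarrow\nu^\by\rtimes\xi$, with $\pi$ and $\xi$ irreducible. If no letter of $\by$ equals $a+1$, then $\Th{a}(\pi)$ is a quotient of $\nu^{-\by}\rtimes\Th{a}(\xi)$.
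\end{itemize}
\end{lem}

\begin{proof}
By \cite{Kudla}, the Jacquet module of $\omega_{m,n}$ on the side of $H_m$ fits into
\[0\to\mathrm{Ind}_{P_1}^{G_n}\bigl(C_c^\infty(F^\times)\otimes\omega_{m-2,n-2}\bigr)\to R_1(\omega_{m,n})\to\nu^{-a}\otimes\omega_{m-2,n}\to0,\]
where $P_1$ is the stabilizer of an isotropic line. Tensor with $M^\eta$ and take $G_n$-homology. By Frobenius reciprocity, the coinvariants of the first term are $\Th{a}(R_1M)$, with the action of $\GL(1,F)$ coming from $R_1M$. On all homology groups of the last term, $\GL(1,F)$ acts by $\nu^{-a}$. Taking generalized eigenspaces in the long exact sequence gives (i) and (ii).

For (iii), use Frobenius reciprocity and the analogous sequence on the side of $G_n$. Its last term is $\nu^{a+1}\otimes\omega_{m,n-2}$, which contributes no homology if $\nu^{a+1}\nu^y\ne1$. Its first term contributes $\nu^y\rtimes\Th{a}(M)$.

In (iv), applying the contragredient and $\eta$ shows that $\pi$ is a quotient of $\nu^{-\by}\rtimes\xi$. Now use (iii) and right exactness.
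\end{proof}

\begin{lem}\label{column}
Let $\sigma$ be irreducible, $\zeta=\pm$ and $1\le B\le A$. Assume that $\Jac_{\zeta B,\zeta B}\sigma=0$ and that $\Jac_{\zeta y}\sigma=0$ for $B<y\le A$. Then $\Jac_{\zeta B,\zeta(B+1),\dots,\zeta A}\,\sigma$ is irreducible or zero.
\end{lem}

\begin{proof}
We may assume that $\Jac_{\zeta B}\sigma\ne0$. By \eqref{frob}, $\sigma\hookrightarrow\nu^{\zeta B}\rtimes\sigma'$ with $\sigma'$ irreducible and $\Jac_{\zeta B}\sigma'=0$. Then \eqref{tadic} gives $\Jac_{\zeta B}\sigma=\sigma'$. If $A>B$, then \eqref{serre} shows that $\sigma'$ satisfies the assumptions with $B+1$ in place of $B$. We conclude by induction.
\end{proof}

\begin{lem}\label{descent}
Let $\pi$ be irreducible and $0\le a\le b$. If $\Jac_{-y}\pi=0$ for $a<y\le b$ and $\Th{b}(\pi)$ is irreducible or zero, then so is $\Th{a}(\pi)$. In particular, $\Th{a}(\pi)$ is irreducible or zero if $\Jac_{-y}\pi=0$ for all $y>a$.
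\end{lem}

\begin{proof}
We may take $b=a+1$. By Lemma \ref{kudla}, $\Jac_{-b}\Th{b}(\pi)=\Th{a}(\pi)$ and $\Jac_{-b}\Th{a}(\pi)=0$. So Lemma \ref{column} applies with $A=B=b$. For the last claim, recall that $\Th{b}(\pi)$ is irreducible for all large $b$, by \cite[Theorem 6.1]{CZ}.
\end{proof}

By Casselman's criterion, the last claim applies to every tempered $\pi$ and every $a\ge0$.

\begin{lem}\label{rankone}
Let $\xi$ be irreducible and $x\ge1$.
\begin{itemize}
\item[(i)] If $\Jac_x\xi=\Jac_{-x}\xi=0$, then $J(s)$ is holomorphic at $\pm x$, and $n_x(\xi)\le n_{x-1}(\xi)$.
\item[(ii)] If $\Jac_0\xi=0$, then $sJ(s)$ is holomorphic at $0$ with scalar value, and $n_0(\xi)\le1$.
\item[(iii)] Suppose that $n_x(\xi)=1$, that $n_y(\xi)=0$ for $0\le y<x$, and that $\Jac_y\xi=0$ for $1\le y\le x$. Then $(-x,-x+1,\dots,-1)$ is a word of $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
The geometric lemma filters $R_1(\nu^s\rtimes\xi)$ with bottom piece $\nu^{-s}\otimes\xi$, top piece $\nu^s\otimes\xi$, and a middle piece induced from $R_1(\xi)$. Under Frobenius reciprocity, $J(s)$ corresponds to the equivariant projection onto the bottom piece. Let $\varpi$ be a uniformizer, and let $f\in\C[F^\times]$ annihilate $R_1(\xi)$. The projection is given by the action of
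\[\frac{f\cdot([\varpi]-|\varpi|^s)}{\nu^{-s}(f)\,(|\varpi|^{-s}-|\varpi|^s)},\]
provided the denominator is non-zero. If $\Jac_{-y}\xi=0$, we can choose $f$ with $\nu^{-y}(f)\neq0$. Then $J(s)$ is holomorphic at $y$ if $y\ne0$, and has at most a simple pole if $y=0$. In the latter case the residue vanishes on the bottom piece. It also vanishes on the middle piece, where $\nu^0$ does not occur. So it factors through the top piece and corresponds to a scalar operator. Together with \eqref{mu}, this proves (i) and (ii).

In (iii), part (i) shows that $\Jac_{-x}\xi\ne0$. If $x>1$, any constituent of $\Jac_{-x}\xi$ satisfies the assumptions with $x-1$ in place of $x$, because positive letters commute with $-x$ by \eqref{serre}.
\end{proof}

We next record what we need about A-packets. A \emph{block} is a triple $(A,B,\zeta)$ with integers $A\ge B\ge0$ and $\zeta=\pm$. It stands for the summand $1\otimes S_{A+\zeta B+1}\otimes S_{A-\zeta B+1}$ of an A-parameter. A finite multiset $\cJ$ of blocks is \emph{separated} if its intervals $[B,A]$ are pairwise disjoint.

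\begin{prop}\label{packets}
One can attach to each $\cJ$ a set $\Pi(\cJ)$ of irreducible representations of the groups in the Witt tower of $G_n$, with the following properties.
\begin{itemize}
\item[(A0)] Every irreducible unitary representation lies in some $\Pi(\cJ)$.
\item[(A1)] Let $\pi\in\Pi(\cJ)$. Then $n_y(\pi)$ is the number of blocks with $B\le y\le A$. Moreover, $(\Jac_y)^k\pi=0$ if $k$ exceeds the number of blocks with $\zeta B=y$.
\item[(A2)] Enumerate the blocks so that $B_i\le B_j$ whenever $i<j$ and $\zeta_i=\zeta_j$. Choose integers $T_i\ge0$ with $A_i+T_i<B_{i+1}+T_{i+1}$, and put $\cJ_\gg=\{(A_i+T_i,B_i+T_i,\zeta_i)\}$. Pass from $\cJ_\gg$ to $\cJ$ by \emph{moves} $(A,B,\zeta)\mapsto(A-1,B-1,\zeta)$: first $T_1$ moves of the first block, then $T_2$ moves of the second, and so on.

Then for each $\pi\in\Pi(\cJ)$ there is a sequence of representations in the corresponding sets, beginning with some $\pi_\gg\in\Pi(\cJ_\gg)$ and ending with $\pi$, in which the move of $(A,B,\zeta)$ acts by $\Jac_{\zeta B,\dots,\zeta A}$.
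\item[(A3)] Let $\cJ=\cJ_1\cup\cJ_2$ be separated, with $A\le N$ on $\cJ_1$ and $B>N+1$ on $\cJ_2$. Then every $\pi\in\Pi(\cJ)$ embeds in some $\nu^\by\rtimes\xi$, where the letters of $\by$ lie in $[-N,N]$, the representation $\xi$ is $N$-cuspidal, and
\[\xi\in\Pi\bigl(\{(j,j,+):0\le j<c\}\cup\cJ_2\bigr)\quad\text{for some }0\le c\le N+1.\]
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $G_n$ is symplectic. Let $\Pi(\cJ)$ consist of those $\pi$ whose good parity part lies in an A-packet whose parameter has the blocks $\cJ$. The summands $\rho\otimes S_k\otimes S_{k'}$ with $\rho\ne1$ are arbitrary. Then (A0) is \cite[Theorem 3.1]{AM}. The other properties concern only the line $\nu^\Z$. By Jantzen's decomposition \cite[Theorem 9.3]{Jantzen}, it suffices to check them in good parity, where they belong to M\oe glin's construction. We use the account in \cite{Xu}.

Property (A1) is \cite[Proposition 4.1]{Moeglin} together with \cite[Proposition 8.3]{Xu}. Property (A2) is the construction of a general packet in \cite[Section 8]{Xu}, with the Jacquet functors for $\rho\ne1$ applied first. The chosen order is admissible for each intermediate parameter.

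Those functors commute with $\nu^y\rtimes(\cdot)$, so in (A3) we may assume that the parameter has discrete diagonal restriction. By \cite[Section 7]{Xu}, $\pi$ is then the unique irreducible subrepresentation of a representation induced from segments and from a member of an elementary packet. The segments attached to $\cJ_1$ lie in $[-N,N]$. Those attached to $\cJ_2$ contain $[-N,N]$, so they commute with $\nu^y$ for $|y|\le N$. The recursive definition of elementary packets \cite[Section 6]{Xu} removes letters in $[-N,N]$ until the blocks in $[0,N]$ form the cuspidal part of the parameter. This part has the form $\{(j,j,\zeta_j):j<c\}$, and the representation does not depend on the signs $\zeta_j$. This gives (A3).

\smallskip

Now let $G_n$ be orthogonal. We transfer the statement by lifting in the stable range, following \cite{CZarthur} and \cite[Section 11]{HLL}. Put $\cJ^L=\cJ\cup\{(L,L,-)\}$, and let $\Pi(\cJ)$ consist of those $\pi$ for which $\Th{L}(\pi)\in\Pi(\cJ^L)$ for all large $L$.

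It is enough that $\theta^{(L)}(\pi)\in\Pi(\cJ^L)$ for one $L$ exceeding every $A$ in $\cJ$. Indeed, $\pi$ is then a quotient of $\Th{-L-1}(\theta^{(L)}(\pi))$, so $\Jac_{-y}\pi=0$ for $y>L$ by Lemma \ref{kudla}(i). Thus for $b\ge L$ the lift $\Th{b}(\pi)$ is irreducible and equals $\Jac_{-b-1}\Th{b+1}(\pi)$. If it lies in $\Pi(\cJ^b)$, then by (A2) it also equals $\Jac_{-b-1}\Sigma$ for some $\Sigma\in\Pi(\cJ^{b+1})$. Both $\Sigma$ and $\Th{b+1}(\pi)$ embed in $\nu^{-b-1}\rtimes\Th{b}(\pi)$. By \eqref{tadic}, this representation has only one constituent not killed by $\Jac_{-b-1}$. So $\Sigma=\Th{b+1}(\pi)$, and the claim follows by induction on $b$.

We now take $L$ large and check the four properties. If $\pi$ is unitary, so is $\Th{L}(\pi)=\theta^{(L)}(\pi)$, by \cite{Li}. By \eqref{ntheta} and (A1), its blocks are $(L,L,\zeta)$ and blocks with $A<L$. Since $\Jac_{-L}\Th{L}(\pi)\ne0$, we have $\zeta=-$. This proves (A0). Property (A1) follows from \eqref{ntheta} and Lemma \ref{kudla}(i), since $\Th{L}$ kills nothing.

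For (A2), apply the symplectic case to $\Th{L}(\pi)$, with $(L,L,-)$ placed last and not moved. Each term $\Sigma$ of the resulting sequence satisfies $\Jac_\bz\Sigma=\Th{L}(\pi)$ for some $\bz$ with letters in $(-L,L)$. By Lemma \ref{kudla}(i), $\Th{-L-1}(\Sigma)\ne0$ on the tower of $G_n$. So $\Sigma=\theta^{(L)}(\pi')$ with $\pi'$ in the required set. By (A1) and Lemma \ref{column}, the Jacquet functor of the next move sends $\pi'$ to an irreducible representation or to zero. Its lift is the term following $\Sigma$, so Howe duality shows that the $\pi'$ form the required sequence.

For (A3), take the embedding $\Th{L}(\pi)\hookrightarrow\nu^\by\rtimes\Xi$ given by the symplectic case. Then $\Th{L}(\Jac_\by\pi)$ is non-zero and all its constituents are $\Xi$. Choose $\xi$ as in \eqref{frob}. Then $\theta^{(L)}(\xi)=\Xi$, and $\xi$ has the required properties.
\end{proof}

\begin{cor}\label{moves}
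Let $\pi''=\Jac_{\zeta B,\dots,\zeta A}\pi'$ be one of the moves in (A2), and suppose that none of its letters equals $-a$. If $\Th{a}(\pi'')\ne0$, then $\Th{a}(\pi')\ne0$. If $\Th{a}(\pi')$ is irreducible or zero, so is $\Th{a}(\pi'')$.
\end{cor}

\begin{proof}
At this stage, every other block $(A',B',\zeta)$ of the same sign has $B'<B$ or $B'>A$. So $\pi'$ satisfies the vanishing assumptions of Lemma \ref{column}, by (A1). By Lemma \ref{kudla}(i), so does $\Th{a}(\pi')$, and $\Th{a}(\pi'')=\Jac_{\zeta B,\dots,\zeta A}\Th{a}(\pi')$.
\end{proof}

The last result of this section is classical when $\xi$ is supercuspidal. M\oe glin proved a statement of this kind for $\xi$ in an elementary A-packet (see \cite[Section 6]{Xu}). We need it without any assumption on the packet of $\xi$. The Hecke operators in the proof are modelled on those of Heiermann \cite{Heiermann} in the supercuspidal case.

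\begin{prop}\label{full}
Let $\xi$ be irreducible and $N$-cuspidal, with $n_N(\xi)=0$. Let $\by=(y_1,\dots,y_r)$ have letters in $[-N,N]$. Then every irreducible subquotient $K$ of $\nu^\by\rtimes\xi$ has a word $\bx$ with $|\bx|=|\by|$, and all constituents of $\Jac_\bx K$ are isomorphic to $\xi$.
\end{prop}

\begin{proof}
The last claim follows from \eqref{tadic}, so we only have to find $\bx$. Let $\sW$ be the group of signed permutations of $r$ letters, and put $S=\C[s_1,\dots,s_r]$. Let $Z$ be the completion of $S^\sW$ at the orbit $\sW\by$. It is a regular local ring of dimension $r$. We write $\mathfrak m$ for its maximal ideal and $Q$ for its field of fractions. The ring
\[\cO=S\otimes_{S^\sW}Z=\prod_{\bx\in\sW\by}\C[[s_1-x_1,\dots,s_r-x_r]]\]
is free of rank $|\sW|$ over $Z$. Let
\[P=\nu^{s_1}\times\dots\times\nu^{s_r}\rtimes\xi\]
be the induced representation with coefficients in $\cO$. Denote the ambient group by $G$ and the Levi subgroup by $T\times G'$, where $T=(F^\times)^r$. The inducing character defines a surjection $Z[T]\to\cO$. Put $\cH=\End_{Z[G]}(P)$.

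\smallskip
\noindent\emph{Step 1: the functor $\Hom(P,\cdot)$.}
Let $X$ be a $Z[G]$-subquotient of a finite direct sum of copies of $P$. Consider its Jacquet module for the opposite parabolic subgroup. Let $\Psi(X)$ be the direct summand on which the exponents of $T$ are, modulo $\mathfrak m$, in $\sW\by$. The opposite parabolic subgroup is conjugate to the standard one by $-1\in\sW$. So we must show that $\Psi(K)\ne0$.

Since $\xi$ is $N$-cuspidal, the geometric lemma filters $\Psi(P)$ by $|\sW|$ copies of $\cO\otimes\xi$, on which $T$ acts by the $\sW$-conjugates of the inducing character. These characters are distinct over each field factor of $\cO\otimes_ZQ$. Hence the filtration splits over $Q$, and $\Psi(P)$ embeds in the resulting direct sum. It follows that $\Psi(P)$, and therefore $\Psi(X)$, is a direct sum of copies of $\xi$ under $G'$, and that $Z[T]$ acts on it through $\cO$. Bernstein's second adjointness now gives
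\[\Hom_{Z[G]}(P,X)=\Hom_{G'}(\xi,\Psi(X)).\]
This functor is exact, and it vanishes on $X$ exactly when $\Psi(X)=0$. Taking $X=P$, we see that $\cH$ is free of rank $|\sW|^2$ over $Z$.

\smallskip
\noindent\emph{Step 2: a graded Hecke algebra inside $\cH$.}
By Lemma \ref{rankone}, $1\ge n_0(\xi)\ge\dots\ge n_N(\xi)=0$. Let $c$ be the least index with $n_c(\xi)=0$. Put
\[\alpha_i=s_i-s_{i+1},\quad k_i=1\quad(i<r),\qquad\alpha_r=s_r,\quad k_r=c,\]
and let $w_i\in\sW$ be the corresponding reflections. Compose the standard intertwining operator for $w_i$ with the substitution $w_i$ in the variables. This gives a $w_i$-semilinear $G$-endomorphism $J_i$ of $P\otimes_ZQ$. For the usual representatives of the $w_i$, the $J_i$ satisfy the braid relations. By \eqref{mu}, and by the analogous formula for $\GL(2,F)$,
\[J_i^2=u_i(\alpha_i)^{-1}\,\frac{\alpha_i^2-k_i^2}{\alpha_i^2}.\]
Here $u_i$ is an even function, holomorphic and non-zero near the values of $\alpha_i$ on $\sW\by$. Choose an even square root $v_i$ of $u_i$ near these values, using the same one for all $i<r$. Put
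\[A_i=v_i(\alpha_i)\,\frac{\alpha_i}{\alpha_i+k_i}\,J_i.\]
Then $A_i^2=1$, and the $A_i$ satisfy the braid relations. We obtain a homomorphism $(\cO\otimes_ZQ)\rtimes\sW\to\cH\otimes_ZQ$. Its source is a simple $Q$-algebra of dimension $|\sW|^2$, so it is an isomorphism.

We claim that, for a suitable choice of the $v_i$, the operators
\[t_i=A_i+\frac{k_i}{\alpha_i}(A_i-1)=v_i(\alpha_i)J_i-\frac{k_i}{\alpha_i}\]
preserve $P$. We use Lemma \ref{rankone}(i),(ii) and their well-known analogues for $\GL(2,F)$. On the components with $\alpha_i(\bx)\ne0$, both $J_i$ and $1/\alpha_i$ are regular. On a component with $\alpha_i(\bx)=0$, the operator $\alpha_iJ_i$ is regular and is a scalar modulo $\alpha_i$. If $k_i=0$, this scalar is zero because $J_i^2$ is regular, and so $t_i$ is regular. If $k_i\ne0$, then $A_i$ is regular and congruent to $\pm1$ modulo $\alpha_i$. We choose the sign of $v_i$ near $0$ so that $A_i\equiv1$. Then $t_i$ is regular, as claimed.

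The $t_i$ and $S$ generate the graded Hecke algebra $\bH$ of $\sW$ with parameters $k_i$ (see \cite{Lusztig}). Hence $\widehat\bH=\bH\otimes_{S^\sW}Z$ is a subalgebra of $\cH$, and $\widehat\bH\otimes_ZQ=\cH\otimes_ZQ$.

\smallskip
\noindent\emph{Step 3: projectivity.}
Let $E$ be a finitely generated left or right $\cH$-module that is free over $Z$. We show that $E$ is projective. The algebra $\bH$ has a filtration with associated graded algebra $S\rtimes\sW$, so its global dimension is at most $r$. By flat base change, $E/\mathfrak mE$ has projective dimension at most $r$ over $\widehat\bH$. The ideal $\mathfrak m$ is generated by $r$ central elements of the Jacobson radical, which form a regular sequence on $\widehat\bH$ and on $E$. Dividing by each of them raises the projective dimension by one. So $E$ is projective over $\widehat\bH$.

It follows that $\cH\otimes_{\widehat\bH}E$ is projective over $\cH$, and in particular is torsion-free over $Z$. It maps onto $E$, and this map is bijective over $Q$. So the map is an isomorphism, and $E$ is projective over $\cH$.

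This has two consequences. First, $P$ is flat over $\cH$, since its fixed vectors under any compact open subgroup form a free $Z$-module of finite rank. Second, every finitely generated right $\cH$-module has a finite resolution by finitely generated projective modules, since its $r$-th syzygy is free over $Z$.

\smallskip
\noindent\emph{Step 4: conclusion.}
For a finitely generated right $\cH$-module $E$, put $\Phi(E)=E\otimes_\cH P$. The functor $\Phi$ is exact, and $\Hom_{Z[G]}(P,\Phi(E))=E$ by Step 1. The representation $\nu^\by\rtimes\xi$ is a quotient of $P/\mathfrak mP=\Phi(\cH/\mathfrak m\cH)$, which is filtered by representations $\Phi(E)$ with $E$ simple. It therefore suffices to show that these are irreducible.

Let $E$ be simple. Then $\Phi(E)$ has finite length, and exactly one of its composition factors is not killed by $\Psi$. Let $K'$ be a composition factor with $\Psi(K')=0$. It is not a quotient of $\Phi(E)$, because $\Phi(E)$ is a quotient of $P$. On the other hand, some element of $\C[T]$ annihilates the Jacquet module of $K'$ and is invertible in $\cO$. By Frobenius reciprocity, $\Ext^i_G(K',P)=0$ for all $i\ge0$. By Step 3, $\Phi(E)$ has a finite resolution by direct summands of finite sums of copies of $P$. Hence $\Hom_G(K',\Phi(E))=0$.

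Thus the socle of $\Phi(E)$ is the unique factor not killed by $\Psi$, and the quotient by the socle has no irreducible quotient. So $\Phi(E)$ is irreducible.
\end{proof}

\section{The main result}\label{sec3}

In Theorem \ref{main}, the case $l=-1$ occurs only if $l(\pi)=-1$, and then the lift is zero. By (A0), it remains to prove the following.

\begin{thm}\label{packetthm}
Let $\pi\in\Pi(\cJ)$, and let $a\ge0$ satisfy $l(\pi)\le2a+1$. Then $\Th{a}(\pi)$ is irreducible or zero, on each of the two towers.
\end{thm}

\begin{proof}
We use induction on the number $r$ of blocks $(A,B,-)\in\cJ$ with $B>a$, for all $n$, $\cJ$ and $a$ at once. If $r=0$, the claim follows from (A1) and Lemma \ref{descent}. Assume that $r\ge1$.

We say that $(\pi,\cJ,a)$ is in \emph{good position} if the following hold:
\begin{itemize}
\item $a\ge2$, and $\Th{a}(\pi)\neq0$ on both towers;
\item $\cJ$ is separated and contains a block $(e,a+1,-)$;
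\item every other block is either \emph{lower}, meaning $A\le a-2$, or \emph{upper}, meaning $B\ge e+2$.
\end{itemize}
This case is treated in Propositions \ref{nolower} and \ref{general} below. Here we reduce to it without changing $r$.

List the blocks with $\zeta=-$ by increasing $B$, followed by the blocks with $\zeta=+$ by increasing $B$. Apply (A2) with rapidly increasing $T_i$. The first block with $\zeta=-$ and $B>a$ is shifted to a block $(e,b+1,-)$. We may arrange that $b\ge a+2$, that the earlier blocks of $\cJ_\gg$ have $A\le b-2$, and that the later ones have $B\ge e+2$. Let $\pi_1$ be the representation reached from $\pi_\gg$ after all moves of the earlier blocks. Then:
\begin{itemize}
\item[(a)] the moves from $\pi_\gg$ to $\pi_1$ use only letters in $[-b+2,-1]$;
\item[(b)] $\Jac_{-y}\pi_1=0$ for $a<y\le b$, by (A1);
\item[(c)] the moves from $\pi_1$ to $\pi$ use only letters that are positive or at most $-a-2$.
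\end{itemize}

By \eqref{cons}, $\Th{a+1}(\pi)\ne0$ on both towers. By (c) and Corollary \ref{moves}, the same holds for $\Th{a+1}(\pi_1)$, and hence for $\Th{b}(\pi_1)$. By (a), it holds for $\Th{b}(\pi_\gg)$. So $(\pi_\gg,\cJ_\gg,b)$ is in good position, with the same $r$.

Once $\Th{b}(\pi_\gg)$ is known to be irreducible, Corollary \ref{moves} and (a) show that $\Th{b}(\pi_1)$ is irreducible. Lemma \ref{descent} and (b) show that $\Th{a}(\pi_1)$ is irreducible or zero. Corollary \ref{moves} and (c) then give the same for $\Th{a}(\pi)$.
\end{proof}

For the next three statements, $(\pi,\cJ,a)$ is in good position and $Y=\Th{a}(\pi)$. We assume Theorem \ref{packetthm} for all smaller values of $r$.

\begin{lem}\label{one}
Under the induction assumption, $\Jac_{-a-1}Y$ is irreducible or zero. Hence $Y$ is irreducible if $\Jac_{-a-1}K\ne0$ for every constituent $K$ of $Y$.
\end{lem}

\begin{proof}
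Put $x=-a-1$. By the induction assumption, $\sigma=\Th{a+1}(\pi)$ is irreducible. By Lemma \ref{kudla}(ii), $Y$ is a quotient of $\Jac_x\sigma$ on which $\GL(1,F)$ acts by a character. So $\Jac_xY$ is a quotient of $\Jac_{x,x}\sigma$ on which the first factor of $\GL(1,F)\times\GL(1,F)$ acts by a character.

We may assume that $\Jac_{x,x}\sigma\ne0$. By (A1), $\Jac_{x,x}\pi=0$, and then Lemma \ref{kudla}(i),(ii) give $\Jac_{x,x,x}\sigma=0$. Hence $\sigma\hookrightarrow\nu^x\times\nu^x\rtimes\sigma_0$, with $\sigma_0$ irreducible and $\Jac_x\sigma_0=0$. By \eqref{tadic}, the part of $R_2(\sigma)$ whose $\GL(2,F)$-factor has cuspidal support $\{\nu^x,\nu^x\}$ is the irreducible representation $(\nu^x\times\nu^x)\otimes\sigma_0$. Thus $\Jac_{x,x}\sigma=D\otimes\sigma_0$, where $D$ is the two-dimensional Jacquet module of $\nu^x\times\nu^x$.

The module $D$ is not semisimple, since $\End(\nu^x\times\nu^x)=\C$. The centre of $\GL(2,F)$ acts on it by a character, so the first factor $\GL(1,F)$ does not. Hence $\Jac_xY$ is a proper quotient of a module of length two. The second claim follows from the exactness of $\Jac_x$.
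\end{proof}

\begin{prop}\label{nolower}
Under the induction assumption, $Y$ is irreducible if $\cJ$ has no lower blocks.
\end{prop}

\begin{proof}
By (A1), $\Jac_y\pi=0$ for $|y|\le e+1$, $y\ne-a-1$. Also $n_y(\pi)=0$ for $y\le a$, and $n_{a+1}(\pi)=1$. We proceed in three steps.

\smallskip
\noindent 1. \emph{The words of $Y$.} By Lemma \ref{kudla}(ii),
\[\Jac_{-a,\dots,-1}Y=\Th{0}(\pi),\qquad\Jac_{-a,\dots,-1,0}Y=\Th{-1}(\pi).\]
By \eqref{ntheta} and Lemma \ref{kudla}(i), Lemma \ref{rankone}(iii) applies to $\theta^{(a)}(\pi)$ with $x=a$. So $\Th{0}(\pi)\ne0$. This holds on both towers, and \eqref{cons} gives $\Th{-1}(\pi)=0$. Therefore
\begin{equation}\label{noword}
(-a,\dots,-1,0)\text{ is not a word of }Y.
\end{equation}

Lemma \ref{rankone}(iii) also applies to $\pi$, with $x=a+1$. So $\pi\hookrightarrow\nu^{-a-1}\times\dots\times\nu^{-1}\rtimes\pi'$ for an irreducible quotient $\pi'$ of $\Jac_{-a-1,\dots,-1}\pi$. By Lemma \ref{kudla}(iv), $\Th{0}(\pi')\ne0$. By Lemma \ref{kudla}(i), it is a quotient of $\Jac_{-a-1,\dots,-1}\Th{0}(\pi)$. Therefore
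\begin{equation}\label{twice}
(-a,\dots,-1,\ -a-1,\dots,-1)\text{ is a word of }Y.
\end{equation}

\smallskip
\noindent 2. \emph{Every constituent of $Y$ has a word with letters in $[-e,e]$, at least two of which lie in $\{1,-1\}$.}

Apply (A3) with $N=e$. We get $\pi\hookrightarrow\nu^\by\rtimes\xi$, with letters in $[-e,e]$. By (A1), $\xi$ is even $(e+1)$-cuspidal, and $n_{e+1}(\xi)=0$. By Lemma \ref{kudla}(iv), $\Th{e}(\pi)$ is a quotient of $\nu^{-\by}\rtimes\Th{e}(\xi)$. Hence $\Th{e}(\xi)\ne0$ on both towers. Only $r-1$ blocks of $\xi$ have $\zeta=-$ and $B>e$, so $\Th{e}(\xi)$ is irreducible by the induction assumption.

Let $j$ be the least integer with $\Th{j}(\xi)\neq0$ on our tower. By \eqref{cons}, $-e\le j\le e$. Lemma \ref{kudla}(i),(ii) show that $\Th{j}(\xi)=\Jac_{-e,\dots,-j-1}\Th{e}(\xi)$, and that this representation is $(e+1)$-cuspidal. So
\[\Th{e}(\xi)\hookrightarrow\nu^{-e}\times\dots\times\nu^{-j-1}\rtimes\kappa\]
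for an irreducible $(e+1)$-cuspidal $\kappa$; the product is empty if $j=e$. By \eqref{ntheta}, $n_{e+1}(\kappa)=0$.

By Lemma \ref{kudla}(ii), $Y$ is a quotient of $\Jac_{-e,\dots,-a-1}\Th{e}(\pi)$. Using \eqref{tadic}, we find a single $\bz$, with letters in $[-e,e]$, such that every constituent of $Y$ is a constituent of $\nu^\bz\rtimes\kappa$. By \eqref{twice}, the multiset $|\bz|$ contains $1$ at least twice. The claim now follows from Proposition \ref{full}.

\smallskip
\noindent 3. \emph{Conclusion.} Suppose that $Y$ has a constituent $K$ with $\Jac_{-a-1}K=0$. By Lemma \ref{kudla}(i), $\Jac_yK=0$ for all $|y|\le e$ with $y\ne-a$. By Lemma \ref{kudla}(ii), $\GL(1,F)$ acts on $\Jac_{-a}Y$, and hence on $\Jac_{-a}K$, by the character $\nu^{-a}$.

Let $\bx=(x_1,\dots,x_k)$ be a word of $K$ as in step 2. Let $\tau\otimes\kappa$ be a constituent of $R_k(K)$ such that $\bx$ is an exponent of $\tau$ along the Borel subgroup of $\GL(k,F)$. The first factor of the diagonal torus then acts on the whole Jacquet module of $\tau$ by $\nu^{-a}$. In other words, the first Bernstein generator of the affine Hecke algebra acts on the Iwahori-fixed vectors of $\tau$ by a scalar.

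The quotient of the affine Hecke algebra by this relation is the finite Hecke algebra of the symmetric group. The Bernstein generators become multiples of its Jucys--Murphy elements, whose eigenvalues are given by Young's seminormal form (see \cite{AK} and \cite[Chapter 3]{Mathas}). So there is a Young diagram $\lambda$ such that the exponents of $\tau$ are exactly the sequences
\[(-a+c_1,\dots,-a+c_k),\]
one for each standard tableau of shape $\lambda$. Here $c_i$ is the content (column minus row) of the box containing $i$.

If the first row of $\lambda$ had more than $a$ boxes, then filling it first would give an exponent beginning with $(-a,\dots,-1,0)$. This is excluded by \eqref{noword}. So all contents are at most $a-1$, and the content $a-1$ occurs at most once. Thus $\bx$ has no letter $1$ and at most one letter $-1$, which contradicts step 2.

Hence no such $K$ exists, and $Y$ is irreducible by Lemma \ref{one}.
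\end{proof}

\begin{prop}\label{general}
Under the induction assumption, $Y$ is irreducible.
\end{prop}

\begin{proof}
Apply (A3) with $N=a-2$. We get $\pi\hookrightarrow\nu^\by\rtimes\xi$, with letters in $[-a+2,a-2]$, where all lower blocks of $\xi$ have the form $(j,j,+)$. By Lemma \ref{kudla}(iv), $Y$ is a quotient of $\nu^{-\by}\rtimes\sigma$, where $\sigma=\Th{a}(\xi)$. In particular, $\Th{a}(\xi)\ne0$ on both towers.

We first show that $\sigma$ is irreducible. Apply (A2) to $\xi$, listing the blocks with $\zeta=-$ first and not moving them. Shift all blocks with $\zeta=+$ far beyond them. All the moves use positive letters. By Corollary \ref{moves}, $\Th{a}(\xi_\gg)\ne0$ on both towers. So $\xi_\gg$ is in good position, with the same $r$ and with no lower blocks. By Proposition \ref{nolower}, $\Th{a}(\xi_\gg)$ is irreducible. By Corollary \ref{moves}, so is $\sigma$.

Next, (A1) gives $n_{a+1}(\xi)=1$, $n_a(\xi)=0$ and $\Jac_{a+1}\xi=0$. So $\Jac_{-a-1}\xi\ne0$ by Lemma \ref{rankone}(i). By \eqref{frob} and Lemma \ref{kudla}(i),(iv), it follows that $\Jac_{-a-1}\sigma\ne0$.

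Finally, (A1) shows that $\xi$ is $(a-1)$-cuspidal, with $n_{a-1}(\xi)=0$. The same holds for $\sigma$, by Lemma \ref{kudla}(i) and \eqref{ntheta}. Let $K$ be a constituent of $Y$. By Proposition \ref{full}, $\sigma$ is a constituent of $\Jac_\bx K$ for some $\bx$ with letters in $[-a+2,a-2]$. Hence $(\bx,-a-1)$ is a word of $K$. The letter $-a-1$ commutes with all letters of $\bx$, by \eqref{serre}, and so $\Jac_{-a-1}K\ne0$. By Lemma \ref{one}, $Y$ is irreducible.
\end{proof}

This completes the proof of Theorems \ref{packetthm} and \ref{main}.

\bigskip

\begin{cor}
Let $\pi$ be irreducible and unitary, with $l(\pi)=-1$. Then all non-zero big theta lifts of $\pi$ are irreducible. This applies to every irreducible unitary representation of an even orthogonal group with $\pi\cong\pi\otimes\det$.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{main}. If $\pi\cong\pi\otimes\det$, the two first occurrences coincide, so $l(\pi)=-1$ by the conservation relation.
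\end{proof}

For example, let $k\ge1$, and induce the character $\nu^{1/2}$ of $\GL(2k+2,F)$ to the split group $\mathrm O(4k+4)$. The unique irreducible subrepresentation lies in the A-packet of $1\otimes S_2\otimes S_{2k+2}$, and it is invariant under twisting by $\det$. So all its non-zero big theta lifts are irreducible. It is not tempered, since $\Jac_{-k}$ does not kill it, and the criterion of \cite{CZ} does not apply to it for $1\le l\le2k+1$.

We end by showing that both hypotheses of Theorem \ref{main} are needed.

\begin{prop}
\begin{itemize}
\item[(i)] Let $\pi$ be the trivial representation of the split group $\mathrm O(W_n)$, $n\ge4$. Then $l(\pi)=n-1$, and $\Theta_{-l}(\pi)$ is reducible for every odd $l$ with $1\le l<l(\pi)$.
\item[(ii)] For every odd $l\ge1$ there is an irreducible non-unitary $\pi$ with $l(\pi)=-1$ such that $\Theta_{-l}(\pi)$ is reducible on both towers.
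\end{itemize}
\end{prop}

\begin{proof}
(i) The trivial representation lifts to the zero symplectic space, so $l(\pi)=n-1$. The lift $\Theta_{-l}(\pi)$ is the submodule attached to $W_n$ of the Siegel degenerate principal series of $\Sp(n+l-1,F)$ at $s=(n-1-l)/4$. We have $s>0$. By the theorem of Kudla and Rallis \cite{KR}, this submodule is reducible: the module attached to the split quadratic space of dimension $l+1$ is a proper quotient of it.

(ii) Write $l=2a+1$, and let $\pi=\nu^{a+1}\rtimes1$. This is an irreducible two-dimensional representation of $\mathrm O(1,1)$, and $\pi\cong\pi\otimes\det$. By Lemma \ref{kudla}(iii), $\Theta_{-l}(\pi)=\nu^{a+1}\rtimes1_{\Sp(2a,F)}$. This has the trivial representation as a proper quotient.
\end{proof}

\end{document}
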